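\documentclass{elsarticle}

\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{mathtools}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\tw}{\widetilde{W}^{s,p}}
\newcommand{\mw}{\mathcal{W}^{s,p}}
\DeclareMathOperator{\dist}{dist}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\theoremstyle{remark}
\newtheorem{re}[teo]{Remark}

\begin{document}

\begin{frontmatter}
\title{A short proof of the Hopf lemma and the strong minimum principle
for the fractional $p$-Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary, self-contained proof of the Hopf lemma and the strong
minimum principles of Del Pezzo and Quaas for weak super-solutions of
\[
  (-\Delta_p)^s u=c(x)|u|^{p-2}u\quad\text{in }\Omega,
\]
for all $s\in(0,1)$ and $p\in(1,\infty)$. These results follow from a single
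inequality, obtained by testing the equation with $(\varepsilon w-u)_+$,
where $w(x)=(1-|x|^2)_+^s$. The estimate that we need for $w$ is proved by a
substitution in a one-dimensional integral.
\end{abstract}
\end{frontmatter}

\section{Introduction}

The classical Hopf lemma says that a positive superharmonic function in a ball
is bounded below by a positive multiple of the distance to the boundary.
Del Pezzo and Quaas \cite{DQ} proved the corresponding statement, with the
$s$-th power of the distance, for the fractional $p$-Laplacian
\[
  (-\Delta_p)^su(x)\coloneqq 2\,\mathrm{P.V.}\int_{\R^N}
  \frac{|u(x)-u(y)|^{p-2}(u(x)-u(y))}{|x-y|^{N+sp}}\,dy .
\]
In this note we prove their theorem, and the two minimum principles that
accompany it, directly from the definition of weak super-solution. No earlier
result about the operator is used.

\subsection{Statements of the main results}

We work in the setting of \cite{DQ}. Let $\Omega\subseteq\R^N$ be open,
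$N\ge1$, $s\in(0,1)$ and $p\in(1,\infty)$. We write $A^c=\R^N\setminus A$,
$t_\pm=\max\{\pm t,0\}$, and $t^{p-1}=|t|^{p-2}t$ for $t\in\R$.

For an open set $U$, the space $W^{s,p}(U)$ consists of the functions
$u\in L^p(U)$ with
\[
  |u|_{W^{s,p}(U)}^p\coloneqq
  \int_{U\times U}\frac{|u(x)-u(y)|^p}{|x-y|^{N+sp}}\,dxdy<\infty,
\]
and $\tw(U)$ consists of the functions in $W^{s,p}(\R^N)$ that vanish a.e.\ in
$U^c$. A function $u\in L^p_{loc}(\R^N)$ belongs to $\mw(\Omega)$ if
$|u|^{p-1}(1+|x|)^{-N-sp}\in L^1(\R^N)$ and every bounded $D\subseteq\Omega$ is
compactly contained in an open set $U$ with $u\in W^{s,p}(U)$.

Let $c\in L^1_{loc}(\Omega)$. A function $u\in\mw(\Omega)$ is a \emph{weak
super-solution} of
\begin{equation}\label{eq:main}
  (-\Delta_p)^su=c(x)u^{p-1}\quad\text{in }\Omega
\end{equation}
if, for every bounded open $D\subseteq\Omega$ and every non-negative
$\varphi\in\tw(D)$, the function $cu^{p-1}\varphi$ is integrable in $D$ and
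\[
  \E(u,\varphi)\coloneqq\int_{\R^{2N}}
  \frac{(u(x)-u(y))^{p-1}(\varphi(x)-\varphi(y))}{|x-y|^{N+sp}}\,dxdy
  \ge\int_D c\,u^{p-1}\varphi\,dx .
\]
The double integral converges absolutely, by H\"older's inequality on
$U\times U$ and by the weighted integrability of $|u|^{p-1}$ on $D\times U^c$.

\medskip

In each theorem we assume one of the following conditions:
\begin{enumerate}
  \item[(H1)] $\Omega$ is bounded, $c\le0$ in $\Omega$, and $u\ge0$ a.e.\ in
  $\Omega^c$;
  \item[(H2)] $u\ge0$ a.e.\ in $\R^N$.
\end{enumerate}
The set $\Omega$ need not be connected, and in (H2) the sign of $c$ is
arbitrary. The first two statements are the minimum principles
\cite[Theorems 1.2 and 1.4]{DQ}.

\begin{teo}\label{teo:ae}
Let $c\in L^1_{loc}(\Omega)$ and let $u\in\mw(\Omega)$ be a weak super-solution
of \eqref{eq:main}. Under {\rm(H1)} or {\rm(H2)}, either $u=0$ a.e.\ in $\R^N$
or $u>0$ a.e.\ in $\Omega$.
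\end{teo}

\begin{teo}\label{teo:every}
Let $c\in C(\overline\Omega)$ and let $u\in\mw(\Omega)\cap C(\overline\Omega)$
be a weak super-solution of \eqref{eq:main}. Under {\rm(H1)} or {\rm(H2)},
either $u=0$ a.e.\ in $\R^N$ or $u>0$ everywhere in $\Omega$.
\end{teo}

The third is the Hopf lemma \cite[Theorem 1.5]{DQ}.

\begin{teo}\label{teo:Hopf}
Under the assumptions of Theorem \ref{teo:every}, let $B_R\subseteq\Omega$ be
a ball, let $x_0\in\partial B_R\cap\partial\Omega$, and set
$\delta_R(x)=\dist(x,B_R^c)$. Then either $u=0$ a.e.\ in $\R^N$ or
\[
  \liminf_{B_R\ni x\to x_0}\frac{u(x)}{\delta_R(x)^s}>0 .
\]
\end{teo}

\medskip

Let us recall how such results have been obtained. For $p=2$, see Greco and
Servadei \cite{GS} for pointwise super-solutions, and \cite{JW,MN} for strong
maximum principles in the weak setting. For general $p$, the proof in \cite{DQ}
has three stages. Positivity almost everywhere comes from the logarithmic lemma
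of \cite{DKP}, as in \cite{BF}. Positivity everywhere comes from the viscosity
theory of \cite{KKL}. The boundary estimate uses a comparison principle, a
superposition formula, and the theorem of Iannizzotto, Mosconi and Squassina
\cite[Theorem 3.6]{IMS} that $(-\Delta_p)^s\dist(\cdot,\Omega^c)^s$ is bounded
near a $C^{1,1}$ boundary.

Later proofs also use superposition and comparison. Iannizzotto, Mosconi and
Papageorgiou \cite[Theorem 2.6]{IMP} apply these tools to the torsion function,
whose boundary behavior is then needed. Ochoa and Salort \cite{OS}, following
Chen, Li and Qi \cite{CLQ}, give a short argument for $p\ge2$ and $u>0$ in
$\Omega$, in which the bound for the distance function is quoted. Li and Zhang
\cite{LZ} use the explicit barrier $w=(1-|x|^2)_+^s$, which is classical for
$p=2$ \cite{G}. They prove that $(-\Delta_p)^sw$ is bounded in the unit ball
when $p>2$, by a computation that takes fourteen steps for $N\ge2$.

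\medskip

Our proof shortens both the barrier estimate and the comparison argument. For
the barrier, we ask only for $(-\Delta_p)^sw\le C|x|^{-s}$. This bound holds
for every $p>1$, and it can be checked on each line through $x$ by one
substitution (Lemma \ref{lem:barrier}). There is no flattening of the boundary
and no distinction between $p<2$ and $p\ge2$. For the comparison, we test with
$(\varepsilon w-u)_+$ and keep the part of the double integral in which one
variable lies in a superlevel set of $u$ (Lemma \ref{lem:key}). This set is
merely measurable and may meet the ball. The resulting inequality gives all
three theorems, and it replaces the logarithmic lemma, viscosity solutions, the
superposition formula and the comparison principle.

Several ingredients are borrowed, although we prove everything we use. The fact
that $t_+^s$ is a solution on the half-line, the use of symmetric truncations
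other than $|x-y|>\varepsilon$, and the strategy of reducing to the flat
solution by a change of variables all come from \cite[Sections 2 and 3]{IMS}.
The calculation in Lemma \ref{lem:line} is the known one; see also
\cite[Section 3.1]{LZ}. The test function is that of the usual proof of the
comparison principle \cite[Lemma 9]{LL}. The idea that a set where $u$ is
positive acts as a source term at a distance underlies the modified barriers
in \cite{DQ,IMP,IMS,J,JW}.

\section{Preliminaries}

From now on $B$ is the open unit ball centered at the origin,
\[
  g(x)\coloneqq(1-|x|^2)_+,\qquad w\coloneqq g^s,
\]
and $C$ denotes positive constants that depend only on $N$, $s$ and $p$. Note
that $0\le g\le1$ and $|g(x)-g(y)|\le2|x-y|$.

\begin{re}\label{re:basic}
(a) Let $D\subset\subset U$ be open sets. If $v\in W^{s,p}(U)$ and $v\le0$
a.e.\ in $D^c$, then $v_+\in\tw(D)$. Indeed, $t\mapsto t_+$ is $1$-Lipschitz,
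and $\int_{U^c}|x-y|^{-N-sp}dy$ is bounded for $x\in D$.

(b) If $u$ is a weak super-solution of \eqref{eq:main} and
$B_R(z)\subseteq\Omega$, then $u(z+Rx)$ is a weak super-solution in $B$ with
coefficient $R^{sp}c(z+Rx)$.
\end{re}

To avoid principal values we truncate the nonlinearity. For $\lambda\in(0,1)$
and $a,b\ge0$, set
\[
  J_\lambda(a,b)\coloneqq
  \begin{cases}
    (a^s-b^s)^{p-1}&\text{if }\min\{a,b\}\le\lambda\max\{a,b\},\\
    0&\text{otherwise.}
  \end{cases}
\]
This function is antisymmetric and tends to $(a^s-b^s)^{p-1}$ as $\lambda\to1$.
Moreover,
\begin{equation}\label{eq:J}
  |J_\lambda(a,b)|\le|a-b|^{s(p-1)},\qquad
  J_\lambda(a,b)=0\ \text{ if }|a-b|<(1-\lambda)a .
\end{equation}
With this truncation, the integral for the half-line solution can be evaluated
exactly.

\begin{lem}\label{lem:line}
For every $d>0$,
\[
  \int_\R\frac{J_\lambda(d,(d-\tau)_+)}{|\tau|^{1+sp}}\,d\tau
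  =\frac{\gamma_\lambda}{d^s},
  \qquad\text{where }
  \gamma_\lambda\coloneqq\frac{(1-\lambda^s)^p}{sp\,(1-\lambda)^{sp}} .
\]
Moreover, $\gamma_\lambda\to0$ as $\lambda\to1$.
\end{lem}

\begin{proof}
The integral converges absolutely by \eqref{eq:J}. Setting $\tau=d(1-t)$ turns
it into $d^{-s}\int_\R J_\lambda(1,t_+)|1-t|^{-1-sp}dt$. In the last integral,
the interval $(-\infty,0)$ contributes $1/(sp)$ and the interval
$(\lambda,1/\lambda)$ contributes nothing. After the substitution
$t\mapsto1/t$ on $(1/\lambda,\infty)$, the two remaining intervals together
give
\[
  \int_0^\lambda\frac{(1-t^s)^{p-1}(1-t^{s-1})}{(1-t)^{1+sp}}\,dt
  =\left[\frac{(1-t^s)^p}{sp\,(1-t)^{sp}}\right]_0^\lambda
  =\gamma_\lambda-\frac1{sp}.
\]
Finally, $0\le sp\,\gamma_\lambda\le(1-\lambda)^{p(1-s)}$, because
$\lambda^s\ge\lambda$.
\end{proof}

We can now estimate the barrier.

\begin{lem}\label{lem:barrier}
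We have $w\in\tw(B)$, and every $\varphi\in\tw(B)$ with $0\le\varphi\le w$
satisfies
\[
  \E(w,\varphi)\le C\int_B|x|^{-s}\varphi(x)\,dx .
\]
\end{lem}

\begin{proof}
For $x\in B$ and $y\in\R^N$ we have $|w(x)-w(y)|\le(2|x-y|)^s$. Since
$|1-t^s|\le|1-t|$ for $t\ge0$, we also have
$|w(x)-w(y)|\le g(x)^{s-1}\min\{1,2|x-y|\}$. Multiplying the $(p-1)$-th power
of the first bound by the second,
\[
  |w|^p_{W^{s,p}(\R^N)}\le C\int_Bg^{s-1}dx
  \int_{\R^N}\frac{\min\{1,|z|\}}{|z|^{N+s}}\,dz<\infty .
\]
Thus $w\in\tw(B)$. By dominated convergence and the antisymmetry of
$J_\lambda$,
\begin{equation}\label{eq:limit}
  \E(w,\varphi)=\lim_{\lambda\to1}\int_BL_\lambda\varphi\,dx,
  \qquad
  L_\lambda(x)\coloneqq2\int_{\R^N}
  \frac{J_\lambda(g(x),g(y))}{|x-y|^{N+sp}}\,dy .
\end{equation}
Fubini's theorem applies here because $\varphi\le w$ and, by \eqref{eq:J}, the
last integral with $|J_\lambda|$ in place of $J_\lambda$ is at most
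$C(1-\lambda)^{-s}/w(x)$.

Fix $x\in B\setminus\{0\}$, and put $d=g(x)$ and
$F(\tau)=J_\lambda(d,(d-\tau)_+)$. If $\theta$ is a unit vector and
$k=2x\cdot\theta$, then $g(x+t\theta)=(d-kt-t^2)_+$. Hence, in polar
coordinates (with counting measure on $S^0$ if $N=1$),
\[
  L_\lambda(x)=\int_{S^{N-1}}I(\theta)\,d\theta,
  \qquad
  I(\theta)\coloneqq\int_\R\frac{F(kt+t^2)}{|t|^{1+sp}}\,dt .
\]
By \eqref{eq:J} and the Lipschitz bound for $g$,
\begin{equation}\label{eq:F}
  \frac{|F(kt+t^2)|}{|t|^{1+sp}}\le\frac{C}{|t|^{1+s}},
  \qquad
  \frac{|F(\tau)|}{|\tau|^{1+sp}}\le\frac1{|\tau|^{1+s}} .
\end{equation}
Since $I(-\theta)=I(\theta)$ and $k\ne0$ for a.e.\ $\theta$, it is enough to
consider $0<k<2$. The substitution $\tau=kt+t^2$ is increasing for $|t|<k/2$
and gives
\[
  k^{sp}\int_{-k^2/4}^{3k^2/4}\frac{F(\tau)}{|\tau|^{1+sp}}\,d\tau
  =\int_{-k/2}^{k/2}\frac{F(kt+t^2)}{|t|^{1+sp}}\cdot
  \frac{1+2t/k}{(1+t/k)^{1+sp}}\,dt .
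\]
The last factor differs from $1$ by at most $C|t|/k$. We replace it by $1$ and
extend both integrals to $\R$, estimating the errors by \eqref{eq:F}. By Lemma
\ref{lem:line}, we obtain
\begin{align*}
  \left|I(\theta)-\frac{k^{sp}\gamma_\lambda}{w(x)}\right|
  &\le C\int_\R\frac{\min\{1,|t|/k\}}{|t|^{1+s}}\,dt
  +k^{sp}\int_{|\tau|>k^2/4}\frac{d\tau}{|\tau|^{1+s}}\\
  &\le C\left(k^{-s}+k^{sp-2s}\right)\le Ck^{-s},
\end{align*}
where the last step uses $p>1$ and $k<2$. As $s<1$, we have
$\int_{S^{N-1}}|x\cdot\theta|^{-s}d\theta=C|x|^{-s}$. Therefore
\[
  L_\lambda(x)\le\frac{C\gamma_\lambda}{w(x)}+\frac{C}{|x|^s}.
\]
The lemma now follows from \eqref{eq:limit}, since $0\le\varphi\le w$ and
$\gamma_\lambda\to0$.
\end{proof}

\section{Strong minimum principle}

We begin with the inequality on which the three theorems rest.

\begin{lem}\label{lem:key}
Let $c\in L^1(B)$ and let $u\in\mw(B)$ be a weak super-solution of
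\eqref{eq:main} in $B$. Assume that $u\ge0$ a.e.\ in $\R^N$ and that $u$ is not
a.e.\ zero in $\R^N$. Then there is $\kappa>0$ such that, for all sufficiently
small $\varepsilon>0$, the function
$\varphi_\varepsilon=(\varepsilon w-u)_+$ satisfies
\begin{equation}\label{eq:key}
  \kappa\int_B\varphi_\varepsilon\,dx\le
  \varepsilon^{p-1}\int_B\left(|x|^{-s}+|c(x)|\right)\varphi_\varepsilon\,dx .
\end{equation}
\end{lem}

\begin{proof}
Choose $a\in(0,1)$ such that $A=\{y\in\R^N\colon u(y)>3a\}$ has positive
measure. Let $0<\varepsilon\le a$, $v=\varepsilon w$ and
$\varphi=\varphi_\varepsilon$. Then $0\le\varphi\le w$, and $\varphi\in\tw(B)$
by Remark \ref{re:basic}(a). Since $0\le u<\varepsilon$ a.e.\ in
$\{\varphi>0\}$, Lemma \ref{lem:barrier} and the definition of super-solution
give
\begin{equation}\label{eq:upper}
  \E(v,\varphi)-\E(u,\varphi)\le
  \varepsilon^{p-1}\int_B\left(C|x|^{-s}+|c(x)|\right)\varphi\,dx .
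\end{equation}
The left-hand side is the integral, against $|x-y|^{-N-sp}dxdy$, of
\[
  \left[(v(x)-v(y))^{p-1}-(u(x)-u(y))^{p-1}\right](\varphi(x)-\varphi(y)).
\]
This product is non-negative, because each factor either vanishes or has the
sign of $(v-u)(x)-(v-u)(y)$. If $\varphi(x)>0$ and $y\in A$, then
\[
  \varphi(y)=0,\qquad v(x)-v(y)\ge-a,\qquad u(x)-u(y)\le-2a .
\]
Keeping only these pairs $(x,y)$, we get
\begin{equation}\label{eq:lower}
  \E(v,\varphi)-\E(u,\varphi)\ge(2^{p-1}-1)a^{p-1}
  \int_B\varphi(x)\int_A\frac{dy}{|x-y|^{N+sp}}\,dx .
\end{equation}
The inner integral is at least $\int_A(1+|y|)^{-N-sp}dy>0$. Hence
\eqref{eq:upper} and \eqref{eq:lower} imply \eqref{eq:key}.
\end{proof}

The standard weak minimum principle reduces the first hypothesis to the second.

\begin{lem}\label{lem:sign}
For a weak super-solution $u$ of \eqref{eq:main}, {\rm(H1)} implies {\rm(H2)}.
\end{lem}

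\begin{proof}
By Remark \ref{re:basic}(a), $u_-\in\tw(\Omega)$. Since $t\mapsto t_-$ is
non-increasing and $1$-Lipschitz,
\[
  0\le\int_\Omega c\,u^{p-1}u_-\,dx\le\E(u,u_-)\le-|u_-|^p_{W^{s,p}(\R^N)} .
\]
So $u_-$ is a.e.\ constant in $\R^N$, and it vanishes a.e.\ in $\Omega^c$.
\end{proof}

In the proofs of the three theorems we may therefore assume that $u\ge0$ a.e.\
in $\R^N$ and that $u$ is not a.e.\ zero in $\R^N$.

\begin{proof}[Proof of Theorem \ref{teo:ae}]
It suffices to show that $u>0$ a.e.\ in each ball compactly contained in
$\Omega$. By Remark \ref{re:basic}(b) we may take this ball to be $B$, with
$c\in L^1(B)$. Let $Z=\{x\in B\colon u(x)=0\}$. We have
$\varphi_\varepsilon=\varepsilon w$ in $Z$ and
$\varphi_\varepsilon\le\varepsilon$ a.e.\ in $B$. Dividing \eqref{eq:key} by
$\varepsilon$, we find
\[
  \kappa\int_Zw\,dx\le
  \varepsilon^{p-1}\int_B\left(|x|^{-s}+|c(x)|\right)dx\to0
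  \quad\text{as }\varepsilon\to0 .
\]
Since $w>0$ in $B$, the set $Z$ has measure zero.
\end{proof}

For bounded $c$, the same inequality gives a pointwise lower bound.

\begin{lem}\label{lem:ball}
In the setting of Lemma \ref{lem:key}, assume also that $c\in L^\infty(B)$,
$u\in C(B)$ and $u(0)>0$. Then $u\ge\varepsilon w$ in $B$ for some
$\varepsilon>0$.
\end{lem}

\begin{proof}
Choose $\rho\in(0,1)$ such that $u\ge u(0)/2$ in $B_\rho(0)$. For small
$\varepsilon$, the function $\varphi_\varepsilon$ vanishes in $B_\rho(0)$, and
\eqref{eq:key} yields
\[
  \kappa\int_B\varphi_\varepsilon\,dx\le
  \varepsilon^{p-1}\left(\rho^{-s}+\|c\|_{L^\infty(B)}\right)
  \int_B\varphi_\varepsilon\,dx .
\]
For $\varepsilon$ small enough this forces $\varphi_\varepsilon=0$ a.e.\ in
$B$, and hence everywhere in $B$ by continuity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{teo:every}]
Let $x\in\Omega$ and take $r>0$ with $B_{2r}(x)\subset\subset\Omega$. By
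Theorem \ref{teo:ae} there is $z\in B_r(x)$ with $u(z)>0$. Lemma
\ref{lem:ball}, rescaled to $B_r(z)\subset B_{2r}(x)$, shows that $u>0$ in
$B_r(z)$. This ball contains $x$.
\end{proof}

\section{A Hopf lemma}

It remains to apply Lemma \ref{lem:ball} to the interior ball itself.

\begin{proof}[Proof of Theorem \ref{teo:Hopf}]
Let $z$ be the center of $B_R$. By Theorem \ref{teo:every}, $u(z)>0$. The
function $c$ is bounded on the compact set
$\overline{B_R}\subseteq\overline\Omega$. By Remark \ref{re:basic}(b) and Lemma
\ref{lem:ball}, there is $\varepsilon>0$ such that
\[
  u(x)\ge\varepsilon\left(1-\frac{|x-z|^2}{R^2}\right)^s
  \ge\frac{\varepsilon}{R^s}\,\delta_R(x)^s
  \quad\text{for all }x\in B_R. \qedhere
\]
\end{proof}

\begin{re}
The method does not depend on continuity. In Lemma \ref{lem:ball}, replace the
assumptions $u\in C(B)$ and $u(0)>0$ by the assumption that $0$ is a density
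point of $A=\{u>3a\}$ for some $a\in(0,1)$. Then there is $\mu>0$ with
$|A\cap B_r(0)|\ge\mu r^N$ for $0<r\le1$. Taking $r=|x|$, we see that the inner
integral in \eqref{eq:lower} is at least
$2^{-N-sp}\mu|x|^{-sp}\ge2^{-N-sp}\mu|x|^{-s}$. So \eqref{eq:upper} and
\eqref{eq:lower} again give $u\ge\varepsilon w$ a.e.\ for small $\varepsilon$.

Now let $u$ be as in Theorem \ref{teo:ae} and not a.e.\ zero, and let
$c\in L^\infty_{loc}(\Omega)$. By that theorem and the Lebesgue density
theorem, almost every point of $\Omega$ can serve as the center. The proof of
Theorem \ref{teo:every} then shows that $u$ has a positive essential infimum
near each point of $\Omega$, so every point can serve as the center.
Consequently, $u/\delta_R^s$ has a positive essential infimum in every ball
$B_R\subseteq\Omega$ on which $c$ is bounded.
\end{re}

\end{document}
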